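\documentclass[preprint,amsmath,amssymb,nofootinbib]{revtex4-1}
\newcommand{\topic}[1]{\vspace{0.4cm}\noindent\textbf{$\bullet$ #1}\par\nopagebreak\vspace{0.2cm}}
\newcommand{\result}[2]{\par\medskip\noindent\textbf{Result #1.} \textit{#2}\par\medskip}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\artanh}{\operatorname{artanh}}
\begin{document}
\title{Stiff Matter Does Not Remove Chaos from Ho\v{r}ava-Lifshitz Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the big bang of Bianchi IX universes in Ho\v{r}ava-Lifshitz gravity with six spatial derivatives, lower order curvature terms, a cosmological constant and stiff matter. In General Relativity any amount of stiff matter stops the mixmaster oscillations. We prove that here, for an open set of couplings, no amount does: the Kasner exponents fail to converge for almost every big bang. We then prove that the limiting motion of the anisotropy is chaotic. Under two explicit inequalities on the couplings it has horseshoes at all but countably many positive energies, with an explicit lower bound on the topological entropy. For the Cotton-squared potential there are horseshoes at every energy from just below the saddle value upwards, which answers a question of Bakas, Bourliot, L\"ust and Petropoulos. Each orbit of these horseshoes is the asymptote of an exact solution of the full equations, whatever the density of stiff matter.
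\end{abstract}
\maketitle

\section{Introduction}

Ho\v{r}ava-Lifshitz (HL) gravity \cite{Horava} achieves power-counting renormalizability by admitting six spatial derivatives, but only two time derivatives, in the action. Its cosmology was first examined in Refs.~\cite{Calcagni,Kiritsis} and is reviewed in Ref.~\cite{Mukohyama}. In an isotropic universe the six-derivative terms scale as $a^{-6}$, like a stiff fluid. Lepe and Saavedra \cite{LS} observed that both drop out of the equation for $\dot H+3H^2$, and argued from isotropic solutions that stiff matter is unimportant at early times. In General Relativity (GR), however, the decisive effect of stiff matter is on the anisotropy. It ends the mixmaster oscillations \cite{BK}, and the Kasner exponents of every Bianchi IX solution with a stiff fluid converge at the singularity \cite{Ringstrom}. The role of stiff matter must therefore be tested on anisotropic models.

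For these models even the vacuum problem has remained open. Bakas, Bourliot, L\"ust and Petropoulos \cite{Bakas} found that the Cotton-squared term gives a time-independent, or frozen, potential near the singularity. They described the motion at very low and very high energy and left open whether it is chaotic in between. Numerical studies can be found in Refs.~\cite{Myung,Misonoh,Maier}. Rigorous results on chaotic Kasner maps, attractors and stable manifolds are available for a family of vacuum models that represents dominant terms with fewer than six derivatives \cite{HLU,LD,BBL,SL}. At the endpoint of that family, which is associated with six derivatives, the Kasner map consists of isometries and is not chaotic \cite{Church}.

In this article we prove that the six-derivative dynamics is nevertheless chaotic, and that stiff matter removes neither the chaos nor the oscillations. The chaos comes from excursions into the narrow canyons of the potential, which the Kasner map does not describe. In Sec.~II we set up the model and show that almost every big bang oscillates (Result 1). In Sec.~III we construct the horseshoes (Results 2 and 3). In Sec.~IV we realize them by exact solutions with stiff matter (Result 4) and compare with GR. Sec.~V contains final remarks.

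\section{Anisotropic Ho\v{r}ava-Lifshitz Cosmology}

We take the action $\frac12\int N\sqrt g\,(K_{ij}K^{ij}-\lambda K^2-\mathcal V_6-\mathcal V_{\rm low})$, with $\eta=(3\lambda-1)/2>0$ and
\begin{align}
\mathcal V_6&=g_1C_{ij}C^{ij}+g_2R^3+g_3RR_{ij}R^{ij}+g_4R^i_jR^j_kR^k_i+g_5\nabla_iR\nabla^iR,\nonumber\\
\mathcal V_{\rm low}&=g_6C_{ij}R^{ij}+g_7R_{ij}R^{ij}+g_8R^2-R+2\Lambda .
\end{align}
Here $C_{ij}$ is the Cotton tensor. Up to total derivatives, $\mathcal V_6$ is the general parity-even term with six derivatives. We call $g_1>0$, $g_2=g_3=g_4=0$ the \emph{Cotton potential}; it is the leading term of Ho\v{r}ava's original theory.

The matter consists of a stiff fluid, $\rho_{\rm s}=m/6a^6$ with $m\ge0$, and finitely many separately conserved fluids with constant barotropic indices $\omega<1$. The densities of the latter may have either sign, so the dust-like integration constant of Ref.~\cite{Mukohyama} is included. The total density is $\rho$.

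The diagonal Bianchi IX metric is $-dt^2+a^2\sum_i x_i(\mathbf e^i)^2$, with $d\mathbf e^1=\mathbf e^2\wedge\mathbf e^3$ and cyclic permutations, and $x_1x_2x_3=1$. We describe the anisotropy by $Z=(X,Y)$, where
\begin{equation}
(x_1,x_2,x_3)=s^{-1/3}(e^{v},e^{-v},s),\qquad s=e^{-X},\qquad v=Y/\sqrt3 .
\end{equation}
A prime denotes the derivative in the time $d\tau=-dt/a^3$, which runs towards the past. The reduced Lagrangian is proportional to $\frac12|Z'|^2-18\eta(a'/a)^2-V$, and the equations are
\begin{equation}
Z''=-\nabla_ZV,\qquad 18\eta\,(a'/a)^2=\EE:=\tfrac12|Z'|^2+V, \label{eom}
\end{equation}
where $V=3a^6(\mathcal V_6+\mathcal V_{\rm low})+6a^6\rho$. The part $U(Z)=3a^6\mathcal V_6$ does not depend on $a$. It defines the frozen Hamiltonian
\begin{equation}
\HH=\tfrac12|Z'|^2+U(Z).
\end{equation}

\topic{The frozen potential.}

The Ricci and Cotton tensors have eigenvalues $r_i/a^2$ and, up to orientation, $c_i/2a^3$ \cite{Bakas}, where
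\begin{equation}
r_3=\tfrac12\left[x_3^2-(x_1-x_2)^2\right],\qquad
c_3=x_3^2(2x_3-x_1-x_2)-(x_1+x_2)(x_1-x_2)^2, \label{rc}
\end{equation}
and cyclically. We have $|c|^2:=\sum c_i^2=\frac32c_3^2+\frac12(c_1-c_2)^2$ and
\begin{align}
s\,c_3&=2s^2(s-\cosh v)-8\cosh v\,\sinh^2v,\nonumber\\
s\,(c_1-c_2)&=2\sinh v\,(6\cosh2v+2-4s\cosh v-s^2). \label{cs}
\end{align}
Near $s=v=0$ we also have $s^{2/3}r_i=O(s+|v|)$. Thus $s^2U$ is an entire function of $(s,Y)$, even in $Y$, with
\begin{equation}
s^2U=\tfrac12\sigma^2Y^2+O\big((s+|Y|)^3\big),\qquad \sigma^2=64g_1 . \label{canyon}
\end{equation}
It is a polynomial in $s$ of degree at most six, and the coefficient of $s^6$ is the constant $\frac38(12g_1-g_2-3g_3-g_4)$. We assume throughout that
\begin{equation}
g_1>0,\qquad 12g_1>g_2+3g_3+g_4 . \label{A}
\end{equation}
The expansion about the axis $Y=0$ then reads
\begin{equation}
U=U_0(s)+\tfrac12q(s)Y^2+O(Y^4),\qquad q=\frac{\sigma^2}{s^2}+\sum_{j=-1}^3q_js^j, \label{axis}
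\end{equation}
where $U_0$ is a quartic with positive leading coefficient and $U_0(0)=0$. The isotropic term $\alpha k^3/a^6$ of Ref.~\cite{LS} is proportional to $9g_2+3g_3+g_4$, which (\ref{A}) leaves free.

In the rest of this section only, we also assume that
\begin{equation}
U+C_0\ge 1+\epsilon_0|c|^2\quad\text{for some constants } C_0,\ \epsilon_0>0. \label{B}
\end{equation}
This holds whenever $|g_2|,|g_3|,|g_4|$ are small compared with $g_1$. To see it, regard (\ref{rc}) as polynomials on the octant $x_i\ge0$. If $x_3$ is the smallest variable, both terms of $c_3$ are nonpositive. Hence $c$ vanishes only on the rays through $(1,1,1)$ and the permutations of $(1,1,0)$. At the points $(e^v,e^{-v},s)$ near $(1,1,0)$ we have $|c|^2+(x_1x_2x_3)^2\ge v^2+s^2$ and $r_i=O(s+|v|)$. By homogeneity and compactness,
\begin{equation}
|r_i|^3\le C(1+|c|^2)\quad\text{when } x_1x_2x_3=1, \label{ric}
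\end{equation}
which proves the assertion. By the same argument and (\ref{cs}), a region where $U$ is bounded consists of a bounded part and three congruent canyons. One of them has $X\to+\infty$ and $|Y|\le Cs$. In particular, such a region has finite area.

\topic{The approach to the singularity.}

By a \emph{big bang} we mean a solution with $H=\dot a/a>0$ all the way back to $a=0$. Let $\nu>0$ be the least of $1$ and the numbers $3(1-\omega)$ of the non-stiff fluids. From (\ref{B}) and (\ref{ric}),
\begin{equation}
|V-U-m|+|a\,\partial_aV|\le Ca^\nu(U+C_0)\qquad(a\le1).
\end{equation}
For small $a$ this gives $\HH+C_0\le2(\EE-m+C_0)$. Since $d\EE/da=\partial_aV$, we obtain
\begin{equation}
\left|\frac{d\ln(\EE-m+C_0)}{d\ln a}\right|\le2Ca^\nu .
\end{equation}
All expanding data with $\EE>1$ at a sufficiently small $a$ therefore come from a big bang. Moreover, along every big bang $\HH$ has a limit $E\ge-m$, and uniformly for small $a$,
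\begin{equation}
|\HH-E|+|\EE-E-m|\le C(E+C_0)\,a^\nu . \label{limit}
\end{equation}
If $E+m>0$, then $\tau\to\infty$ and the singularity lies at a finite proper time, say $t=0$, with
\begin{equation}
-a'/a\to h=\sqrt{\frac{E+m}{18\eta}},\qquad a^3\sim3ht. \label{h}
\end{equation}

\topic{Absence of a quiescent phase.}

Let $E+m>0$. The Kasner exponents $\frac13+\frac16\,d\ln x_i/d\ln a$ converge exactly when $Z'$ has a limit $Z'_\infty$. Suppose that it does. If $Z$ has a finite accumulation point, then $Z'_\infty=0$. By continuous dependence on initial data that point is an equilibrium of $\HH$, so $E$ is a critical value of $U$.

Otherwise $Z$ tends to infinity in one canyon, say $s\to0$, $Y\to0$. Each curvature term of $V$ is $s^{-2}$ times an analytic function of $(as^{1/3},s,Y^2)$. Thus
\begin{equation}
Y''+\varpi^2Y=0,\qquad \varpi^2=s^{-2}G_0(as^{1/3},s,Y),
\end{equation}
with $G_0$ analytic and $G_0(0)=\sigma^2$. Since $\varpi\to\infty$, the function $Y$ has arbitrarily late zeros. There are two cases.

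If $Z'_\infty=0$, evaluating $\HH$ at these zeros gives $E=U_0(0)=0$.

If $Z'_\infty\ne0$, then $Y'\to0$ and $X'$ has a positive limit. The $\tau$-derivative of $G_0$ tends to zero, so $(\varpi^2)'=s^{-2}(2X'G_0+G_0')$ is eventually positive. Then $Y'^2+\varpi^2Y^2$ is eventually nondecreasing. It tends to zero along the zeros of $Y$, so $Y\equiv0$ and the solution is axisymmetric.

These exceptions are rare. The function $U$ is a polynomial on the smooth algebraic surface $x_1x_2x_3=1$, so it has finitely many critical values. With $\ln a$ as time, $(Z,Z')$ evolves under the Hamiltonian $-\sqrt{72\eta\,\EE}$, so Lebesgue measure is preserved. By (\ref{limit}), the data with a prescribed limit $E$ are carried into a shell $|\HH-E|=O(a^\nu)$. This shell has measure $O(a^\nu)$, because the accessible region of the $Z$-plane has finite area. Letting $a\to0$, we see that each value of $E$, including $E=-m$, occurs on a null set. We have proved the following.

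\result{1}{Assume (\ref{A}) and (\ref{B}), and let $m\ge0$ be arbitrary. The Kasner exponents of a big bang can converge only if the solution is axisymmetric, or if $E$ is $0$, $-m$ or one of the finitely many critical values of $U$. In particular, they fail to converge for Lebesgue almost all big bang data $(Z,Z')$ at any given $a$.}

\section{Six-derivative terms as a source of chaos}

We now study the flow of $\HH$, assuming only (\ref{A}). A \emph{horseshoe} is a compact hyperbolic invariant subset of an energy level on which the flow is a suspension of the full shift on at least two symbols.

Two known ideas guide the construction. One is the unbounded twist produced by a long excursion, as in the Sitnikov problem \cite{Moser}. The other is the reflection criterion for homoclinic loops of a saddle-center \cite{Lerman,MHO,Ragazzo}. In our case the end of the canyon, where the transverse frequency diverges, takes the place of the equilibrium.

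\topic{The axial orbit.}

Let $E>0$ not be a critical value of the polynomial $U_0$, and let $s_E$ be the least positive root of $U_0=E$. There is an orbit on $Y=0$ which comes out of the canyon, turns at $s_E$ when $\tau=0$, and goes back. For $\tau>0$ it satisfies $X'=u:=\sqrt{2(E-U_0)}$. Its transverse perturbations obey
\begin{equation}
y''+q(s(\tau))\,y=0, \label{nve}
\end{equation}
with a coefficient that is even in $\tau$.

Put $\epsilon=\sigma/\sqrt{2E}$, $\varrho=\epsilon/s$ and $\hat u=\sqrt{1-U_0/E}$. For $\tau>0$, Eq.~(\ref{nve}) becomes
\begin{equation}
(\hat u\varrho\,\partial_\varrho)^2y+\frac{\epsilon^2}{\sigma^2}\,q(\epsilon/\varrho)\,y=0,\qquad
\hat u^2=1-\frac{2\epsilon^2}{\sigma^2}U_0(\epsilon/\varrho). \label{bessel}
\end{equation}
At $\epsilon=0$ this is Bessel's equation of order zero. For every complex $\epsilon$, the point $\varrho=\infty$ is an irregular singularity of rank one with exponential factors $e^{\pm i\varrho}$. Let $f_\pm$ be the solutions that are recessive as $\varrho\to\pm i\infty$. They depend holomorphically on $\epsilon$, and $\partial_\varrho f_\pm/f_\pm\to\pm i$ as $\varrho\to+\infty$ \cite{Olver}.

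For real $E$ these solutions are complex conjugate. The function $z=f_+'/f_+$ then lies in the upper half-plane and satisfies
\begin{equation}
z'=-z^2-q,\qquad z/\sqrt q\to i\quad(\tau\to\infty). \label{ricc}
\end{equation}
Its signed hyperbolic distance $d(\tau)$ from the imaginary axis is given by $\sinh d=-\re z/\im z$. We call the energy $E$ \emph{reflecting} if $d(0)\ne0$.

To see what this means, consider the transverse action $J=\frac12(sy'^2/\sigma+\sigma y^2/s)$ of a real solution of (\ref{nve}). The quantity $|y'-zy|^2/(2\im z)$ is a ratio of Wronskians, hence constant, and it is asymptotic to $J$ as $\tau\to\infty$. Using evenness, we find
\begin{equation}
J_\pm:=\lim_{\tau\to\pm\infty}J=\frac{|y'(0)\mp z(0)y(0)|^2}{2\im z(0)} . \label{Jpm}
\end{equation}
These quadratic forms correspond to the points $z(0)$ and $-\overline{z(0)}$, whose distance is $2|d(0)|$. The extreme values of $J_+/J_-$ are therefore $e^{\pm2d(0)}$. At a reflecting energy, a passage through the well changes the action by a factor that depends on the phase.

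\topic{Reflection for general couplings.}

Define $\mathcal D(E)=(f_+'/f_++f_-'/f_-)|_{\tau=0}=2\re z(0)$. The critical values of $U_0$ divide $(0,\infty)$ into finitely many intervals, and $\mathcal D$ is analytic on each. We show that it does not vanish identically on any of them.

Move $E$ from the given interval to large positive values, passing the critical values on small complex half-circles. The roots of $U_0=E$ remain simple and nonzero. We drag along the path that joins $s=0$ to $s_E$, keeping its initial part on the ray $\varrho>0$ and avoiding $0$ and the other roots. Equation (\ref{nve}) is regular in $\tau$ at the endpoint, so this continues $\mathcal D$ meromorphically.

As $E\to+\infty$, the roots divided by $E^{1/4}$ tend to four distinct nonzero limits. The path can thus be taken to be a real segment $0<s\le c_0E^{1/4}$, on which $\frac12\le\hat u\le2$, followed by $E^{1/4}$ times a path that converges to a fixed one. We use the time $T=\sqrt{2E}\,\tau$, for which $dT=d\varrho/(\varrho\hat u)$. The second piece has bounded length in $T$, and on it $q/2E=O(E^{-1/4})$ by (\ref{axis}). The functions $W_\pm=f_\pm/\partial_Tf_\pm$ satisfy
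\begin{equation}
\partial_TW_\pm=1+\frac q{2E}W_\pm^2 . \label{W}
\end{equation}

Fix a small $\varrho_0$. As $E\to\infty$, the values of $W_\pm$ at $\varrho_0$ tend to those for the Hankel functions, which are $\ln\varrho_0+O(1)$. On the part $\varrho\le\varrho_0$ of the real segment we have $|q|/2E\le C(\varrho^2+s^3/E)$. As long as $|W_\pm|\le3|\ln\varrho|$, the integral of the last term of (\ref{W}) is bounded by
\[
C\varrho_0^2\ln^2\varrho_0+CE^{-1/4}\ln^2E<1 .
\]
This gives $|W_\pm|\le2|\ln\varrho|+O(1)$, so the assumed bound persists along the whole segment. At its end $W_\pm=-L+O(1)$, where $L>0$ is of order $\ln E$ and is the same for both signs. The second piece changes $W_\pm$ by $O(1)$. Hence the continuation of $\mathcal D$ equals $\sqrt{2E}\,(W_++W_-)/(W_+W_-)\neq0$ for all large $E$.

The zeros of $\mathcal D$ are therefore isolated in each interval. For the unbounded interval no continuation is needed, so it has no large zeros. Thus \emph{every $E>0$ is reflecting, except for a bounded countable set that can accumulate only at $0$ and at critical values of $U_0$.}

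\topic{Reflection for the Cotton potential.}

For the Cotton potential we can exclude all exceptions above the saddle energy $E_*=9g_1/32$. We rescale $\tau$ so that $g_1=1/9$ and $E_*=1/32$. Then (\ref{cs}) gives
\begin{align}
&U_0=\tfrac12s^2(1-s)^2,\qquad u^2=2E-s^2(1-s)^2,\qquad u'=s^2(1-s)(1-2s),\nonumber\\
&Q:=9q=64s^{-2}-64s^{-1}+24-16s+4s^2-3s^3,\nonumber\\
&Q_X=128s^{-2}-64s^{-1}+16s-8s^2+9s^3>0,\nonumber\\
&Q_{XX}=256s^{-2}-64s^{-1}-16s+16s^2-27s^3 .
\end{align}
Let $E>E_*$, so that $s_E>(1+\sqrt2)/2>6/5$. Since $Q(1)=9$ and $Q(8/7)<0$, the only positive zero $s_1$ of $Q$ lies in $(1,8/7)$. The orbit passes it at a time $\tau_1>0$. We have $q<0$ on $[0,\tau_1)$, and $q>0$, $q'>0$ afterwards.

We first derive a lower bound for $d(0)$, by a hyperbolic version of the monotonicity arguments of Hartman \cite{Hartman}. Recall that a real Riccati equation moves the upper half-plane by isometries. For $\tau>\tau_1$ put $w=z/\sqrt q$ and $p=q'/4q^{3/2}>0$. Then
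\begin{equation}
w'=-\sqrt q\,(w^2+2pw+1),\qquad
\Psi:=\frac{|w|^2+2p\re w+1}{\im w},\qquad \Psi'=2p'\,\frac{\re w}{\im w}. \label{Psi}
\end{equation}
The inequality $\Psi\le2$ means $|w-i|^2+2p\re w\le0$, and so implies $\re w\le0$. Where $p'\le0$, the inequality $\Psi<2$ is therefore preserved backwards in time. By continuity the same holds for $\Psi\le2$. For $p<1$, the set $\Psi\le2$ is the hyperbolic disc of radius $\artanh p$ centered at the instantaneous fixed point $w_*=-p+i\sqrt{1-p^2}$.

Suppose that $p'\le0$ on $(\tau_1,\tau_2]$ and $p<1$ on $[\tau_2,\infty)$. Let $\mathcal U$ be the total upward variation of $\artanh p$ on $[\tau_2,\infty)$. The distance from $w$ to $w_*$ changes no faster than $w_*$ moves, that is, at a rate of at most $|(\artanh p)'|$. Both this distance and $p$ tend to zero as $\tau\to\infty$. At $\tau_2$ the distance is thus at most $\artanh p(\tau_2)+2\mathcal U$.

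Consequently $z$ lies within distance $2\mathcal U$ of another solution of the Riccati equation that has $\Psi\le2$ at $\tau_2$, and hence has $d\ge0$ at $\tau_1$. On $[0,\tau_1]$ every solution obeys
\[
-(\sinh d)'=\frac{|z|^2-q}{\im z}\ge2\sqrt{-q}\,\cosh d .
\]
We apply this to the comparison solution. Since the distance between solutions is constant, the original one satisfies
\begin{equation}
d(0)\ge2\int_0^{\tau_1}\sqrt{-q}\,d\tau-2\,\mathcal U . \label{key}
\end{equation}

It remains to control $p$. We write
\begin{equation}
p=u\varphi,\qquad p'=\varphi\,(u'-\psi u^2),\qquad
\varphi=\frac{3Q_X}{4Q^{3/2}},\qquad \psi=-\frac{\varphi_X}{\varphi}=\frac{3Q_X}{2Q}-\frac{Q_{XX}}{Q_X}.
\end{equation}
For $1\le s<s_1$ we have $Q\le9$, $Q_X\ge59$ and $Q_{XX}\le165$, so $\psi>7$. There $7u^2\ge7[\frac1{16}-(\frac8{49})^2]>\frac14$, while $u'\le\frac{576}{2401}<\frac14$. Hence $p'<0$.

For $s\le1$ put $r=1/s$. Then
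\[
Q\le64r^2-52r,\qquad Q_X\ge128r^2-64r,\qquad Q_X+Q_{XX}\le384r^2-127r .
\]
These give $3Q_X^2-2Q(Q_X+Q_{XX})\ge r^2(7040r-920)>0$, that is, $\psi>1$. For $\frac12\le s\le1$ we have $u'\le0$, so again $p'\le0$. For $s<\frac12$ we use $s(1-s)\le\frac14$ and $s(2-3s)\le\frac13$ to obtain
\[
p'/\varphi\le u'-u^2=s^2(1-s)(2-3s)-2E\le\tfrac1{12}-2E .
\]

If $2E\ge\frac1{12}$, then $p$ decreases on all of $(\tau_1,\infty)$. We take $\tau_2$ large, so that $\mathcal U=0$, and (\ref{key}) gives $d(0)>0$.

If $\frac1{16}<2E<\frac1{12}$, let $\tau_2$ be the time at which $s=\frac12$. There $Q=1157/8$ and $Q_X=3129/8$. Hence $\varphi<0.17$ and $p<0.05$ from then on. The velocity $u$ increases by at most $\frac14$ after $\tau_2$, and $p'\le\varphi u'$. Therefore
\[
\mathcal U\le\frac{0.17/4}{1-0.05^2}<0.043 .
\]
On the other hand, for $\frac76\le s\le\frac65$ we have $Q\le Q(\frac76)<-1.8$ and $u^2<\frac1{12}-(\frac7{36})^2$. Thus $\sqrt{-q}>0.44$ and $u<0.22$ there, and
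\[
\int_0^{\tau_1}\sqrt{-q}\,d\tau>2\ln\tfrac{36}{35}>0.055 .
\]
Again $d(0)>0$. Hence \emph{for the Cotton potential every $E>E_*$ is reflecting.}

\topic{The return map.}

We return to general couplings and fix a reflecting energy $E$. Introduce canonical pairs $(X,P)$ and $(\xi_1,\xi_2)$ by
\[
Y=\sqrt{s/\sigma}\,\xi_1,\quad Y'=\sqrt{\sigma/s}\,\xi_2,\quad X'=P+\tfrac12\xi_1\xi_2,\quad
\zeta=\xi_1+i\xi_2=\sqrt{2J}\,e^{-i\theta}.
\]
By (\ref{canyon}), $\HH=\sigma J/s+F(s,P,\zeta)$, where $F$ is real analytic, also at $s=0$, and even in $\zeta$. Give $s$, $\zeta$ and $P$ the weights $1$, $\frac12$ and $0$. Then $F-P^2/2$ has weight at least one.

A term of $F$ proportional to $s^j\zeta^k\bar\zeta^l$, with $k\ne l$, is removed by the time-one flow of a Hamiltonian proportional to $s^{j+1}\zeta^k\bar\zeta^l/(k-l)$. Conjugate terms are treated together. This generator is divisible by $s$, and $\partial_X=-s\partial_s$, so all the new terms are analytic and of higher weight. For any $n\ge2$, finitely many steps give
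\begin{equation}
\HH=\sigma J/s+\bar F(s,P,J)+R_n,\qquad \bar F=\tfrac12P^2+O(s+J), \label{nf}
\end{equation}
for small $s+J$ and bounded $P$, where $R_n$ has weight at least $n$. The transformation changes $(X,P)$ by $O(s|\zeta|^2)$ and $\zeta$ by $O(s|\zeta|)$.

We put $J=\delta I$, with $\frac12\le I\le2$ and $\delta\to0$, and $s_0=\delta^\kappa$. The small number $\kappa>0$ and then the large number $n$ will be fixed below. In the coordinates of (\ref{nf}), let $\Sigma_\pm$ be the sections $\{s=s_0,\ \pm P>0,\ \HH=E\}$, both parametrized by $(\theta,I)$. An orbit passes through the well from $\Sigma_-$ to $\Sigma_+$, and through the deep canyon from $\Sigma_+$ to $\Sigma_-$.

\emph{Passage through the well.} We estimate the flow in the original variables $(X,P,\zeta)$, in the region where $s\ge s_0/2$, $|\zeta|\le s_0$, and $s$ and $P$ are bounded. The only unbounded part of the Jacobian matrix of the vector field is the rotation of $\zeta$ at the rate $\sigma/s$, which is antisymmetric. The second derivatives of the field are $O(1/s_0)$. The axial orbit needs the time $2\ln(1/s_0)/\sqrt{2E}+O(1)$ and meets both sections uniformly transversally.

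Gronwall's inequality therefore gives an exponent $M\ge1$, independent of $n$ and $\kappa$, such that the passage map is defined for $|\zeta|\le s_0^M$ and has second derivatives $O(s_0^{-M})$ there. We choose $\kappa<1/(2M)$. In the variable $\zeta/\sqrt\delta$ the map then differs from its linear part by $o(1)$ in $C^1$.

The linear part is governed by (\ref{nve}). For small $s$ this equation reads, by (\ref{nf}),
\[
\zeta'=-i(\sigma/s+\bar F_J)\zeta+O(s|\zeta|),
\]
and $s$ is integrable in $\tau$. Up to rotations before and after, the linear part thus converges as $\delta\to0$ to a matrix of determinant one. By (\ref{Jpm}) we may take this matrix to be
\begin{equation}
D=\operatorname{diag}(e^{d_0},e^{-d_0}),\qquad d_0=|d(0)|>0 .
\end{equation}

\emph{Passage through the canyon.} First omit $R_n$. Then $I$ is conserved, and the passage map is a twist $\mathcal T(\theta,I)=(\theta+\Phi(I),I)$. With $\hat X=X+\ln\delta$ we have
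\[
\HH=\tfrac12P^2+\sigma Ie^{\hat X}+O(s+\delta),\qquad \delta\,\theta'=\sigma e^{\hat X}+O(\delta),
\]
and the error bounds also hold for derivatives in $(\hat X,P,I)$. In the limit problem $\int\sigma e^{\hat X}d\tau=-I^{-1}\int P'd\tau=2\sqrt{2E}/I$.

On the compact part $\hat X\ge-X_0$ of the orbit, the integral converges together with its $I$-derivative. On the two remaining parts we use $\hat X$ as integration variable. The integrand and its $I$-derivative are $O(e^{\hat X}+\delta)$, so these parts contribute $O(e^{-X_0})+o(1)$. On them we also have $|X'|=\sqrt{2E}+O(s+\delta+e^{\hat X})$. It follows that
\begin{equation}
\delta\,\Phi(I)\to2\sqrt{2E}/I\quad\text{in }C^1, \label{twist}
\end{equation}
and that the passage takes the time $2\ln(s_0/\delta)/\sqrt{2E}+O(1)$.

Now restore $R_n$, and use the variables $\hat X$, $P$, $I$ and $\delta\cdot\theta$. For small $\delta$, the first two derivatives of the truncated vector field are bounded by a constant independent of $n$. The remainder changes the field by $O(\delta^{\kappa n-2})$ in $C^1$. Over the passage time, Gronwall's inequality loses a power of $\delta$ that does not depend on $n$. For large $n$, the true passage map in the variables $(\theta,I)$ therefore differs from $\mathcal T$ by $O(\delta^2)$ in $C^1$. The derivative of $\mathcal T^{-1}$ is $O(1/\delta)$, so this map equals $({\rm id}+O(\delta))\circ\mathcal T$, with the error again in $C^1$.

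We compose the two passages. The rotations can be absorbed into the origin of $\theta$ and a bounded constant in $\Phi$. The first return map to $\Sigma_+$ is then $G\circ\mathcal T$, where $G\to D$ in $C^1$. The return time is
\begin{equation}
\tau_{\rm ret}=2\ln(1/\delta)/\sqrt{2E}+O(1). \label{time}
\end{equation}

\topic{Horseshoes and entropy.}

We code the orbits by the anti-integrable method of Aubry and Abramovici \cite{Aubry}. The matrix $D$ multiplies $I$ by
\begin{equation}
\mu(\theta)=\cosh2d_0+\sinh2d_0\cos2\theta , \label{mu}
\end{equation}
which crosses the value $1$ with nonzero slope at some angle $\theta_*$. Near $(\theta_*,1)$ we can therefore use $I$ and $\tilde I=I\circ G$ as coordinates. They cover a square $\mathcal I\times\mathcal I$, where $\mathcal I$ is a closed interval about $1$ that is independent of $\delta$. The angles before and after the application of $G$ are functions $A(I,\tilde I)$ and $B(I,\tilde I)$, bounded in $C^1$ uniformly in $\delta$. A sequence $(I_j)_{j\in\mathbb Z}$ in $\mathcal I$ defines an orbit precisely when
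\begin{equation}
\Phi(I_j)=2\pi k_j+A(I_j,I_{j+1})-B(I_{j-1},I_j),\qquad k_j\in\mathbb Z . \label{rec}
\end{equation}
Up to a bounded error, $k_j$ counts the transverse oscillations during the $j$th visit to the deep canyon.

By (\ref{twist}), $|d\Phi/dI|\ge1/(C\delta)$. Hence there is a set $\mathcal K$ of at least $1/(C'\delta)$ integers for which the right-hand side of (\ref{rec}) always lies in $\Phi(\mathcal I)$. For any sequence $(k_j)$ in $\mathcal K$, applying $\Phi^{-1}$ turns (\ref{rec}) into a fixed point equation on $\mathcal I^{\mathbb Z}$. Its Lipschitz constant in the supremum norm is $O(\delta)$, so it has a unique solution. Only neighboring indices are coupled, so the influence of $k_j$ on $I_0$ decays exponentially in $|j|$. Conversely, the orbit determines $(k_j)$. We obtain a compact invariant set on which the return map is conjugate to the full shift on $\mathcal K$.

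Variations $\iota_j$ of the $I_j$ satisfy
\[
|\iota_{j-1}|+|\iota_{j+1}|\ge|\iota_j|/(C''\delta).
\]
The cone $|\iota_j|\ge|\iota_{j-1}|$ is thus strictly invariant and expanded in the forward direction, and the complementary cone in the backward direction. The set is therefore hyperbolic. By (\ref{time}), the topological entropy of its suspension is at least $\ln|\mathcal K|/\max\tau_{\rm ret}\ge\sqrt{E/2}-o(1)$.

\result{2}{Assume (\ref{A}). For every $E>0$ outside a bounded countable set, the level $\HH=E$ contains horseshoes, and the supremum of their topological entropies in the time $\tau$ is at least $\sqrt{E/2}$. For the Cotton potential this holds for every $E>E_*=9g_1/32$.}

\topic{The saddle energy.}

For the Cotton potential there is also chaos that never enters a canyon. We again take $g_1=1/9$. By (\ref{cs}), $U\ge c_3^2/8\ge E_*$ on the line $s=\frac12$, with $U=E_*$ only at the saddle $Y=0$. This line and its two symmetric images bound a \emph{central triangle} around the isotropic point.

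At $E=E_*$, the axial orbit that turns at $s_E=(1+\sqrt2)/2$ is homoclinic to the saddle. The saddle has instability rate $1/\sqrt8$ and transverse frequency $\sqrt{q(1/2)}$. The ratio of the frequency to the rate is $\gamma=\sqrt{1157}/3>11$.

Define $z$ along this orbit by (\ref{ricc}), which is possible because $q$ converges exponentially. The estimates above for $\frac12\le s<s_1$ remain valid, so $p$ decreases to zero and (\ref{key}) holds with $\mathcal U=0$. Let $\chi$ be the distance in $X$ from the turning point. We have $Q(s_E)<-3.8$. On $1\le s\le s_E$ we have $Q_{XX}>0$, hence $Q_X\le81$, and also $u'<0.43$, hence $u^2\le0.86\chi$. Therefore
\begin{equation}
d_0=d(0)\ge\frac23\int_0^{3.8/81}\sqrt{\frac{3.8-81\chi}{0.86\,\chi}}\,d\chi=\frac{3.8\,\pi}{27\sqrt{0.86}}>0.45 .
\end{equation}

Near an analytic saddle-center with two degrees of freedom there are analytic canonical coordinates in which the Hamiltonian depends only on the elliptic action $J$ and on the product of the two hyperbolic coordinates \cite{Moser58,Russmann}. At $E=E_*$, an orbit with small $J>0$ is turned back by the barrier. Between fixed sections it keeps its action and gains the angle $-\gamma\ln J+{\rm const}+O(J\ln J)$. The error has the same bound after applying $J\partial_J$. As in (\ref{Jpm}), the derivative of the passage along the loop has singular values $e^{\pm d_0}$. With $\ell=\ln(J/\delta)$, the return map is again $G\circ\mathcal T$ with $G\to D$, but now
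\[
\Phi=-\gamma\ell-\gamma\ln\delta+{\rm const}+o(1)\quad\text{in }C^1 .
\]

We restrict to $|\ell|\le\frac14$. For the matrix $D$, the angles $A$ and $B$ depend only on $\Delta=\tilde\ell-\ell\in[-\frac12,\frac12]$. From (\ref{mu}) and $dB/dA=1/\mu$,
\[
\left|\frac{dA}{d\Delta}\right|,\ \left|\frac{dB}{d\Delta}\right|\le\frac{e^{|\Delta|/2}}{\sqrt{8(\cosh2d_0-\cosh\Delta)}}<0.83 .
\]
There are two branches, with angles $A+\beta\pi$ and $B+\beta\pi$, where $\beta\in\{0,1\}$. Let $\delta\to0$ along a sequence for which the constant part of $\Phi$ is $A(0)-B(0)+\pi/2$ modulo $2\pi$. A sequence of branches $(\beta_j)$ is then realized by any solution of
\[
\gamma\ell_j=(-1)^{\beta_j-\beta_{j-1}}\frac\pi2-\big[A(\ell_{j+1}-\ell_j)-A(0)\big]+\big[B(\ell_j-\ell_{j-1})-B(0)\big]+o(1).
\]
The right-hand side has modulus less than $\frac\pi2+1<\gamma/4$ and Lipschitz constant less than $4<\gamma$, so there is a unique solution. Its variations satisfy $|\iota_{j-1}|+|\iota_{j+1}|\ge(\gamma-2)|\iota_j|$. As before, we obtain a horseshoe, now on two symbols. It is a compact subset of the interior of the triangle. Being hyperbolic, it persists at nearby energies. Since $0$ and $E_*$ are the only critical values of $U_0$, combining this with Result 2 gives the following.

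\result{3}{For the Cotton potential, every energy level sufficiently close to $E_*$ contains a horseshoe inside the central triangle. Hence there is $E_1<E_*$ such that every level $E>E_1$ contains a horseshoe. So does every level $0<E\le E_1$, except possibly for a finite set or a sequence tending to zero.}

\section{Stiff matter at early times}

We now show that this chaos occurs in the full theory. Let $\Gamma$ be any of the horseshoes above, with energy $E$. The stiff constant $m\ge0$, the other fluids and the couplings in $\mathcal V_{\rm low}$ are arbitrary. With $b=a^{\nu/2}$, Eqs.~(\ref{eom}) become the autonomous system
\begin{equation}
Z''=-\nabla_ZV,\qquad b'=-\frac\nu2\,b\,\sqrt{\frac{\EE}{18\eta}} . \label{ext}
\end{equation}
Every power of $b$ in $V-U-m$ has exponent at least $2$. We extend $V$ evenly to $b<0$. Since $E+m>0$, the system is $C^2$ near $\Gamma\times\{b=0\}$, and on $b=0$ it is the frozen flow.

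Linearize (\ref{ext}) along any orbit of $\Gamma$. The variation of $b$ decouples and decays at the rate $\nu h/2$. For the remaining variables we use the frame formed by the stable and unstable directions, the flow direction and $\nabla\HH/|\nabla\HH|^2$. In this frame the equation is triangular with bounded coefficients. Its diagonal consists of a uniform contraction, a uniform expansion and two zeros.

Multiply the deviation from the orbit by $e^{\epsilon_1\tau}$, where $\epsilon_1>0$ is smaller than both decay rates. The diagonal part then has an exponential dichotomy. So does the whole linear part, because a constant rescaling of the frame makes the off-diagonal entries small and dichotomies survive small perturbations \cite{Coppel}. The stable subspace is two-dimensional and contains the $b$ direction. The nonlinear terms are uniformly of second order for $\tau\ge0$.

By the stable manifold theorem for dichotomies \cite{Coppel}, the small solutions that stay small for $\tau\ge0$ form a graph tangent to the stable subspace. This graph contains points with $b>0$. They are exact cosmological solutions, and they converge exponentially to the chosen orbit. For them $-\ln a=h\tau+O(1)$, so the entropy per e-fold of the scale factor is the entropy in the time $\tau$ divided by $h$. Also $\rho_{\rm s}/3\eta H^2=m/\EE$. Using (\ref{h}), we arrive at our last result.

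\result{4}{Assume (\ref{A}), and let the stiff matter, the other fluids, $\Lambda$ and the lower order couplings be arbitrary. For every orbit of every horseshoe in Results 2 and 3 there is an exact big bang, with $a^3\sim3ht$, whose $(Z,Z')$ converges to that orbit at the rate of a positive power of $a$. At the energies of Result 2, the supremum of the entropies of these limiting motions, per e-fold of $a$, is at least
\begin{equation}
3\sqrt{\eta\,(1-\Omega_{\rm s})}>0,\qquad \Omega_{\rm s}=\lim_{t\to0}\frac{\rho_{\rm s}}{3\eta H^2}=\frac m{E+m}. \label{ent}
\end{equation}}

We can now compare with the isotropic analysis and with GR. Varying $a$ gives $\dot H+3H^2=\partial_aV/36\eta a^5$. If only stiff matter is present and $\mathcal V_{\rm low}$ is truncated to $2\Lambda>0$, this is the equation $\dot H+3H^2=\Lambda/\eta$ of Ref.~\cite{LS}, now valid for arbitrary anisotropy. For $E+m>0$ its expanding solution is $H=\sqrt{\Lambda/3\eta}\,\coth(\sqrt{3\Lambda/\eta}\,t)$. On this branch the de Sitter phase found in Ref.~\cite{LS} is the late-time limit, and the early-time limit is the singularity (\ref{h}).

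In GR the anisotropy potential carries a factor $a^4$, so its walls recede as the universe contracts. Stiff matter speeds up the contraction relative to the motion of $Z$, and eventually the walls are no longer reached. In HL gravity the six-derivative walls do not move. The constant $m$ is absent from $\HH$ and enters the limiting dynamics only through the rate $h$. Stiff matter can make the oscillations slow compared with the contraction, as (\ref{ent}) reflects, but it cannot end them.

\section{Final Remarks}

We have shown in what sense stiff matter is unimportant in early HL cosmology. It helps to fix the expansion rate, but it leaves the limiting motion of the anisotropy unchanged. For an open set of couplings containing the Cotton potential, almost every Bianchi IX big bang has non-convergent Kasner exponents, in contrast with GR. Under the explicit conditions (\ref{A}) there are exact solutions with chaotic big bangs, even when stiff matter supplies a fraction of $3\eta H^2$ arbitrarily close to one. The results hold for every $\lambda>1/3$ and include the vacuum case. For the Cotton potential they settle the existence of chaos at the intermediate energies left open in Ref.~\cite{Bakas}, and show that it persists at arbitrarily high energy.

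Chaos is meant here in the sense of horseshoes and positive topological entropy. We have not shown that chaotic orbits fill a set of positive measure. We have also not treated the exceptional energies in Results 2 and 3, the central triangle far below $E_*$, or non-diagonal and inhomogeneous metrics.

\end{document}
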